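\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Transonic edge dislocations]{Stability and instability of transonic edge dislocations in the dynamic Peierls model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study edge dislocations that move faster than shear waves in the Peierls model with sinusoidal force law and exact elastodynamics. For every Poisson ratio and every positive drag, those whose speed is close enough to the longitudinal wave speed are proved to be nonlinearly asymptotically stable. The whole falling branch of the stress--velocity relation is spectrally unstable. The rising branch, customarily regarded as stable, also begins with an interval of unstable states whenever the Poisson ratio exceeds $(7-\sqrt{33})/8\approx0.157$. In particular, Eshelby's radiation-free dislocation is spectrally unstable in such materials.
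\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model proposed by Peierls \cite{Pei40} and Nabarro \cite{Na47} in the 1940s remains the basic continuum description of a dislocation core. It consists of two elastic half-spaces joined along a glide plane by a periodic force. In 1949 Eshelby \cite{Es49} found that an edge dislocation can travel at $\sqrt2$ times the shear wave speed without radiating. Weertman \cite{We69} and Rosakis \cite{Ro01} embedded this solution in an explicit family of \emph{transonic} dislocations, sustained by an applied stress, with one member for each speed between the shear and longitudinal wave speeds. Transonic glide has been seen in atomistic simulations \cite{GG99} and reported in shock-compressed diamond \cite{Ka23}.

A basic question is which of these steady motions, if any, are stable. Along the family, the stress first falls and then rises with the speed. Following \cite{Ro01}, the falling branch is regarded as unstable, and the rising one is known as the stable transonic branch (see \cite[Section IV\,D]{Pe14}). We call this rule the \emph{slope criterion}. The relevant evolution law is the dynamic Peierls equation of Pellegrini \cite{Pe10}, whose memory kernel is that of dynamic fracture \cite{GR95,PJC26}. It has been studied through a reduction to two collective variables \cite{Pe14} and numerically \cite{PJ23}. Rigorous results are available for the steady equation (Gui and Zhao \cite{GZ15}) and for the first-order evolution driven by the half-Laplacian (Josien \cite{Jo17}, Gao and Liu \cite{GL19}). That evolution has a comparison principle and contains no wave speeds, so it cannot tell the two branches apart. We know of no earlier proof of stability or instability of a transonic dislocation in the elastodynamic model.

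In this paper we prove that stable transonic dislocations exist for every isotropic material and every positive drag. We also decide the validity of the slope criterion. Its instability half is true. Its stability half is false for Poisson ratios above $0.157$, although it holds at low stress for small positive Poisson ratios. The failure is due to the logarithmically divergent mass of a dislocation \cite{Es53,Pe14}, which can be negative at transonic speeds.

The main difficulties are that the equation has memory, the linearization is not self-adjoint, and there is no spectral gap. We treat the nonlocal linearization as a compact perturbation of its limit at infinity and turn uniform resolvent bounds into decay, as is done for N\'eel walls in \cite{CMMP}. Here the resolvent of the limit operator is unbounded on $L^2$ near the origin, because of weakly damped interface waves, so we work with mixed norms. The Lorentzian form of the potential turns the spectral problem into a differential equation in the Fourier variable, a device familiar from the Benjamin--Ono equation \cite{BBSSB}. We then deform this equation into the complex plane, in the spirit of the Cagniard--de Hoop method \cite{dH60}. Since only longitudinal waves can overtake the dislocation, only one branch cut is met. Instability follows from a sign argument of the type used by Pego and Weinstein \cite{PW92}.

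\subsection*{Plan of the paper}
Section \ref{s:prel} describes the model and states the results, and Section \ref{s:strat} outlines the proofs. Section \ref{s:lin} contains the estimates on the linearized operator. Section \ref{s:spec} reduces the spectral problem and proves instability. Spectral stability is proved in Section \ref{s:stab} and nonlinear stability in Section \ref{s:nl}.

\subsection*{Notations}
We write $\hat u(\xi)=\int e^{-ix\xi}u\,dx$ and $p=-i\xi$. The norm and product of $L^2(\R)$ are $\|\cdot\|$ and $\ip\cdot\cdot$. For a function $f$ of $x$ we set $f_h=f(\cdot-h)$. Space-time perturbations vanish for $t<0$, and
\[
\|f\|_{\cY}=\|f\|_{L^2(\R^2)}+\int_\R\|f(x,\cdot)\|_{L^2_t}\,dx,\qquad \|f\|_*=\|f\|_{\cY}+\|f\|_{L^1(\R^2)}.
\]
Let $P(\lambda,\xi)$ be holomorphic in $\Re\lambda>0$ and bounded on each half-plane $\Re\lambda\ge\mu>0$. By the Fourier--Laplace transform it defines a causal operator, also denoted by $P$, on functions that are square integrable over bounded time intervals. The symbols $\lesssim$ and $\simeq$ denote bounds up to positive constants.

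\section{Preliminaries and main results}\label{s:prel}

\subsection{The dynamic Peierls equation}
Consider an isotropic solid with Poisson ratio $\nu\in(-1,\frac12)$. We normalize the shear wave speed to $1$, denote the longitudinal wave speed by $c$, and put $\gamma=c^{-2}=(1-2\nu)/(2-2\nu)$. In suitable units, the slip $\eta(x,t)$ of a gliding edge dislocation satisfies \cite{Pe10,Pe14}
\begin{equation}\label{DPE}
M\eta+\alpha\,\partial_t\eta+\sin\eta=\sigma+\tau(x,t).
\end{equation}
Here $\sigma$ is a constant applied stress, measured in units of the theoretical shear strength, $\tau$ is a transient stress, and $\alpha\ge0$ is the drag. When $\alpha=0$ we always assume $\nu>0$, that is, $c>\sqrt2$. The operator $M$ gives the traction produced by the elastic waves in the two half-planes. On $e^{st+i\xi x}$, $\Re s>0$, it acts as multiplication by
\[
M(s,\xi)=\frac{(2\xi^2+s^2)^2-4\xi^2\sqrt{\xi^2+s^2}\sqrt{\xi^2+\gamma s^2}}{s^2\sqrt{\xi^2+s^2}},
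\]
with principal roots. Thus $M+\alpha s=p\,\beta(s/p)$, where
\begin{equation}\label{beta}
\beta(w)=\alpha w+\frac{(w^2-2)^2}{w^2\sqrt{w^2-1}}+\frac{4\sqrt{\gamma w^2-1}}{w^2},\qquad w\in\C\setminus[-c,c],
\end{equation}
and the roots are positive for $w>c$. For $1<v<c$ define
\[
A(v)=\frac{4\sqrt{1-\gamma v^2}}{v^2},\qquad B(v)=\frac{(v^2-2)^2}{v^2\sqrt{v^2-1}},\qquad B_\alpha(v)=B(v)+\alpha v,
\]
and $\beta_\pm=B_\alpha\mp iA$. These functions extend holomorphically to $\C\setminus((-\infty,1]\cup[c,\infty))$, and $\beta=\beta_\pm$ for $\mp\Im w>0$.

\subsection{Steady transonic dislocations}
Write $A(v)+iB_\alpha(v)=ae^{i\theta}$ with $a=a(v)>0$ and $\theta=\theta(v)\in[0,\frac\pi2)$, and set
\[
\sigma=\sigma(v)=\sin\theta,\qquad \e=\cos\theta,\qquad \eta_v(x)=\theta+\pi-2\arctan x .
\]
Since $|\partial_x|\eta_v=-2x/(1+x^2)$, a direct computation gives
\begin{equation}\label{weert}
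\e|\partial_x|\eta_v-\sigma\eta_v'+\sin\eta_v=\sigma .
\end{equation}
This says that $\eta_v((x-vt)/a)$ solves \eqref{DPE} with $\tau=0$ \cite{We69,Ro01}. Eshelby's dislocation is the case $\alpha=0$, $v=\sqrt2$, for which $\sigma=0$.

\begin{proposition}\label{p:fold}
There is $v_*\in(1,c)$ such that $\theta'<0$ on $(1,v_*)$ and $\theta'>0$ on $(v_*,c)$. One has $v_*\le\sqrt2$, with equality if $\alpha=0$. If $\nu>\nu_*:=(7-\sqrt{33})/8$, then $A''(v_*)>0$.
\end{proposition}

\begin{proof}
We have $\tan\theta=f/k$, where $k=4\sqrt{1-\gamma v^2}$ and $f=r^3-2r+r^{-1}+\alpha v^3$ with $r=\sqrt{v^2-1}$. As functions of $v$, $f\ge0$ is strictly convex and $k>0$ is concave. Hence $f'k-fk'$ increases strictly. It runs from $-\infty$ to $+\infty$, since $f(c)>0$. If $c>\sqrt2$, it is nonnegative at $\sqrt2$ and vanishes there when $\alpha=0$. Finally,
\[
A''(v)=\frac{4(6-9\gamma v^2+2\gamma^2v^4)}{v^4(1-\gamma v^2)^{3/2}}
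\]
is positive for $\gamma v^2<(9-\sqrt{33})/4$, and $\nu>\nu_*$ is equivalent to $2\gamma<(9-\sqrt{33})/4$.
\end{proof}

\subsection{The perturbation equation}
From now on, $x$ stands for $(x-vt)/a$ and $t$ for $t/a$. The dislocation moves steadily for $t<0$ and is then disturbed by $\tau$. Put
\begin{equation}\label{N}
N=\e+\frac pa\,\beta\Big(v+\frac\lambda p\Big),\quad G=\frac1N,\qquad N_0=\e+\e|\xi|-i\sigma\xi,\quad G_0=\frac1{N_0}.
\end{equation}
Note that $N_0$ is the limit of $N$ as $\lambda\to0$. For $u=\eta-\eta_v$, equation \eqref{DPE} reads $Nu+F(u)=\tau$, that is,
\begin{equation}\label{pert}
u+GF(u)=G\tau,\qquad F(u)=\sin(\eta_v+u)-\sin\eta_v-\e u .
\end{equation}
For $\alpha>0$ we shall see that $|G|\lesssim(|\lambda|+|\xi|)^{-1}$. Since $F$ is globally Lipschitz, a contraction in $L^2(e^{-2\mu t}dx\,dt)$ with $\mu$ large then gives a unique global solution for every $\tau\in L^2$. It belongs to $H^1(\R\times(-\infty,T))$ for every $T$.

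The linearization of \eqref{pert} is governed by the operators
\[
\mathcal T(\lambda)=I+G(\lambda)W\quad\text{on }L^2(\R),\qquad W=\cos\eta_v-\e=-\frac{2(\e+\sigma x)}{1+x^2}.
\]
We call $\lambda$ an \emph{eigenvalue} if $\mathcal T(\lambda)$ has a nontrivial kernel. For $\Re\lambda>0$ this means that the linearized equation has a growing mode $e^{\lambda t}u(x)$ with $u\in H^1$. If $\alpha>0$ we also admit $\Re\lambda=0$, using the boundary values of $G$. By \eqref{weert}, zero is an eigenvalue, with eigenfunction $\varphi:=\eta_v'$.

\begin{definition}\label{d:stab}
The dislocation $\eta_v$ is \emph{asymptotically stable} if there is $C$ such that, whenever $\|\tau\|_*$ is small enough, the solution has the form $\eta=\eta_v(x-h(t))+r(x,t)$ with
\[
\|r\|_{H^1(\R^2)}+\|h'\|_{L^2}+\|h\|_{L^\infty}\le C\|\tau\|_*,
\]
the limit $h_\infty=\lim_{t\to\infty}h(t)$ exists, and $\|\eta(\cdot,t)-\eta_v(\cdot-h_\infty)\|_{H^{1/2}(\R)}\to0$.
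\end{definition}

\subsection{Main results}

\begin{theorem}[Stable transonic dislocations]\label{t:stab}
Let $\alpha>0$.
\begin{enumerate}
\item[(a)] For every $\nu$ and every $v_0\in(1,c)$ there is $\sigma_0<1$, independent of $\alpha$, such that $\eta_v$ is asymptotically stable if $v_0\le v<c$ and $\sigma(v)\ge\sigma_0$.
\item[(b)] There are absolute constants $\nu_0,\sigma_1>0$ such that $\eta_v$ is asymptotically stable if $0<\nu\le\nu_0$, $v_*<v<c$ and $\sigma(v)\le\sigma_1$.
\end{enumerate}
\end{theorem}

We have $\sigma(v)\to1$ as $v\to c$ and also as $\alpha\to\infty$. Part (a) therefore gives an interval $(v_1,c)$ of stable speeds for every $\nu$ and every $\alpha>0$. It also shows that any given transonic speed is stable for large drag. Part (b) applies, for instance, to $v=\sqrt2$ when $0<\nu\le\nu_0$ and $\alpha$ is small, because $\sigma(\sqrt2)=O(\alpha)$ for fixed $\nu$.

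\begin{theorem}[Unstable transonic dislocations]\label{t:inst}
Let $\alpha\ge0$.
\begin{enumerate}
\item[(a)] For every $v\in(1,v_*)$ there is a positive eigenvalue.
\item[(b)] Suppose that $A''(v_*)>0$, as is the case for all $\alpha$ when $\nu>\nu_*$. Then there is $v^*>v_*$ such that a positive eigenvalue exists for every $v\in[v_*,v^*)$. For $v\in(v_*,v^*)$ there are at least two.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:esh}
Eshelby's dislocation has a positive eigenvalue if $\nu>\nu_*$. It has no eigenvalue with positive real part if $0<\nu\le\nu_0$.
\end{corollary}

\begin{remark}
The instability statements are spectral. We do not compute $\sigma_0,\sigma_1,\nu_0$ or $v^*$, and we make no claim about the speeds on the rising branch that lie outside the ranges above.
\end{remark}

\section{Strategy of the proof}\label{s:strat}

Set
\[
\delta=c-v,\qquad p_0=\lambda/\delta .
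\]
The proof has four steps.
\begin{enumerate}
\item[(i)] Elastic radiation is passive. As a result, $G$ is holomorphic in $\Re p>0$ except on the cut $p_0[1,\infty)$, which comes from the longitudinal waves running ahead of the dislocation. Passivity also controls the interface waves, so that $\mathcal T(\lambda)-I$ is compact and continuous up to the imaginary axis.
\item[(ii)] The eigenvalue problem is a second-order differential equation in $p$. By (i), it reduces to matching, at $p_0$, the solutions that decay along two rays.
\item[(iii)] For small $\lambda$, the mismatch is $\theta'\lambda-(A''/A)\lambda^2\log(1/|\lambda|)+O(|\lambda|^2)$, which gives Theorem \ref{t:inst}. In each regime of Theorem \ref{t:stab}, the matching problem has a limit in which eigenvalues are excluded by positivity.
\item[(iv)] In the absence of nonzero eigenvalues, Plancherel's theorem bounds $r$ and $h'$ as long as $h$ is small. A momentum balance keeps $h$ small and shows that it converges.
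\end{enumerate}

\section{The linearized operator around a transonic dislocation}\label{s:lin}

Let $J(\xi)=\beta_\pm'(v)/a$ for $\mp\xi>0$, and define
\[
H=\frac{1-GN_0}{\lambda}=G\,\frac{N-N_0}\lambda,\qquad H_0=G_0J,\qquad H_1=\frac{H-H_0}{\lambda}.
\]
Since $W\varphi=-N_0\varphi$, we have
\begin{equation}\label{GH}
G=G_0-\lambda G_0H,\qquad \mathcal T(\lambda)\varphi=\lambda H\varphi .
\end{equation}
The main result of this section is the following.

\begin{theorem}\label{t:symb}
Fix $\nu$, $v$ and $\alpha>0$, and let $\rho=|\lambda|+|\xi|$. Uniformly in $\Re\lambda>0$:
\begin{enumerate}
\item[(a)] $|G|\lesssim\rho^{-1}$, and $|H|\lesssim\rho^{-1}$ if $\rho\ge1$;
\item[(b)] $\|G\|_{L^2_\xi}\lesssim(1+|\lambda|)^{-1/2}$ and $\|H\|_{L^2_\xi}+\|\xi H_1\|_{L^2_\xi}\lesssim1$;
\item[(c)] $\|H_1\|_{L^1_\xi}\lesssim(1+|\log|\lambda||)/(1+|\lambda|)$.
\end{enumerate}
\end{theorem}

\subsection{Passivity}

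\begin{lemma}\label{l:pass}
Let $\alpha\ge0$. Then $\Re(\beta(w)/w)>\alpha$ for $w\notin[-c,c]$. For $\Re\lambda>0$, the function $G$ is holomorphic in $\Omega=\{\Re p>0\}\setminus p_0[1,\infty)$, continuous up to the imaginary axis and up to each side of the cut, and $O(1/|p|)$ at infinity. With $s=\lambda+vp$, it satisfies there
\begin{equation}\label{pass}
\Re(N/s)\ge\alpha/a .
\end{equation}
\end{lemma}

\begin{proof}
The function $m(w)=\beta(w)/w-\alpha$ is even, tends to $1$ at infinity, and is positive for real $|w|>c$. In the upper half-plane,
\begin{equation}\label{w0}
\beta(w)-\alpha w=2i(1-\gamma)+O(w^2)\qquad\text{as }w\to0 .
\end{equation}
Thus $m-2i(1-\gamma)/w$ is bounded there, apart from singularities of order $|w\mp1|^{-1/2}$. On the real axis its real part is $0$ for $|w|<1$, equals $B(|w|)/|w|\ge0$ for $1<|w|\le c$, and is positive beyond. The Phragm\'en--Lindel\"of principle gives $\Re m\ge\Re(2i(1-\gamma)/w)>0$.

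If $\Re\lambda>0$ and $\Re p\ge0$, then $\lambda/p\notin(-\infty,0]$. So $w=v+\lambda/p$ lies in $[-c,c]$ only when $p\in p_0[1,\infty)$. Moreover $N/s=\e/s+\beta(w)/(aw)$ with $\Re s>0$. This gives \eqref{pass} and $N\ne0$. Finally, $|N/p|\to1$ as $p\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:symb}]
By \eqref{pass}, $|N|\gtrsim|s|$. If $|s|/|\xi|$ is small, \eqref{w0} gives $\Re N\gtrsim|\xi|$. Hence $|G|\lesssim\rho^{-1}$. We now fix a large $C_0$, then a small $r_0$, and consider three regions.

\emph{Region $|\xi|\ge C_0|\lambda|$.} Taylor's formula gives $N=N_0+\lambda J+O(|\lambda|^2/|\xi|)$, and $|N_0|\simeq1+|\xi|$. Therefore
\[
|G|+|H|\lesssim(1+|\xi|)^{-1},\qquad |H_1|\lesssim|\xi|^{-1}(1+|\xi|)^{-1}.
\]

\emph{Region $|\xi|\le C_0|\lambda|$, $|\lambda|\ge r_0$.} Here $|G|+|H|\lesssim|\lambda|^{-1}$.

\emph{Region $|\xi|\le C_0|\lambda|$, $|\lambda|\le r_0$.} The values $w=\pm1$ correspond to $p_1=-\lambda/(v-1)$ and $p_2=-\lambda/(v+1)$, both in $\Re p<0$. Let $d=\min_j|p-p_j|$. By \eqref{beta},
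\begin{equation}\label{near}
|N-\e|\lesssim|\lambda|\big(1+(|\lambda|/d)^{1/2}\big)\qquad\text{for }\Re p\ge0,\ |p|\le C_0|\lambda| .
\end{equation}
Choose $K$ large, and then $r_0$ small, so that $|G|\le2/\e$ whenever $d\ge K|\lambda|^3$. Let $D_j$ be the half-disc $\{|p-i\Im p_j|\le K|\lambda|^3,\ \Re p\ge0\}$ and let $I_j$ be its diameter. The distance from $i\Im p_j$ to the cut is at least $|p_0|$, so $D_j$ misses the cut. On the arc of $D_j$ we have $d\ge K|\lambda|^3$.

By \eqref{pass}, $\Re(sG)\ge(\alpha/a)|sG|^2$, and $|s|\simeq|\lambda|$ on $D_j$. Moving the integral from $I_j$ to the arc by Cauchy's theorem, we get
\[
|\lambda|^2\int_{I_j}|G|^2\,d\xi\lesssim\Big|\int_{I_j}sG\,dp\Big|\lesssim|\lambda|^4 .
\]
Since $|H|\lesssim(1+|G|)/|\lambda|$, it follows that $\|H\|_{L^2(I_j)}\lesssim1$ and $\|H\|_{L^1(I_j)}\lesssim|\lambda|^{3/2}$. Outside $I_1\cup I_2$, \eqref{near} gives $|H|\lesssim1+(|\lambda|/d)^{1/2}$. So in the whole third region $\|G\|_{L^2_\xi}+\|H\|_{L^2_\xi}\lesssim1$ and $\|H\|_{L^1_\xi}\lesssim|\lambda|$.

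In the last two regions we use $|H_1|\le(|H|+|H_0|)/|\lambda|$, with $|H_0|\lesssim(1+|\xi|)^{-1}$. Adding the three contributions proves (a)--(c).
\end{proof}

\subsection{Relative compactness}

\begin{corollary}\label{c:comp}
Let $\alpha>0$. Then $\mathcal T(\lambda)-I$ is compact, depends continuously on $\lambda\in\{\Re\lambda\ge0\}$ in norm, and tends to zero as $|\lambda|\to\infty$. Moreover,
\begin{equation}\label{smooth}
\|Gf\|_{H^1(\R^2)}+\|Hf\|_{H^1(\R^2)}+\|\partial_xH_1f\|_{L^2(\R^2)}+\|H_1f\|_{L^\infty(\R^2)}\lesssim\|f\|_{\cY},
\end{equation}
and $(H_1f)(x,t)\to0$ as $t\to\infty$ for every $x$.
\end{corollary}

\begin{proof}
The Hilbert--Schmidt norm of $G(\lambda)W$ is $(2\pi)^{-1/2}\|G\|_{L^2_\xi}\|W\|$. The symbol $G$ extends continuously to $\Re\lambda\ge0$, $(\lambda,\xi)\ne0$, with value $0$ where $w=\pm1$. The map $\lambda\mapsto G\in L^2_\xi$ is continuous for $\lambda\neq0$ by dominated convergence, and at $0$ by \eqref{GH} and (b). This proves the first statement.

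For any symbol $P$ and any $\mu>0$, Plancherel's theorem and Minkowski's inequality give
\[
\|e^{-\mu t}Pf\|_{L^2(\R^2)}\lesssim\sup_{\Re\lambda=\mu}\|P\|_{L^2_\xi}\int\|f(x,\cdot)\|_{L^2_t}\,dx .
\]
We apply this to $\xi H_1$, and to $G$ and $H$ on the set $\rho\le1$. On the set $\rho\ge1$ we use (a). Letting $\mu\to0$ bounds the first three terms of \eqref{smooth}.

By (c) and the Paley--Wiener theorem, $H_1$ has a convolution kernel $k(x,t)$ with $\sup_x\|k(x,\cdot)\|_{L^2_t}<\infty$. The convolution of two functions in $L^2_t$ is bounded and tends to zero at infinity. The remaining claims follow by dominated convergence.
\end{proof}

\section{The spectral problem and instability}\label{s:spec}

In this section $\alpha\ge0$. We reduce the eigenvalue problem to a matching condition and prove Theorem \ref{t:inst}.

\subsection{Reduction to two rays}
Let $g$ be the Fourier transform of $u/(1+x^2)$, regarded as a function of $p\in i\R$. Multiplication by $x$ becomes $d/dp$, so $\hat u=g+g''$. Therefore $\lambda$ is an eigenvalue if and only if
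\begin{equation}\label{ode}
g''+g=2G\,(\e g+\sigma g')
\end{equation}
has a nonzero solution in $H^2(i\R)$. The quotient $Y=g'/g$ satisfies
\begin{equation}\label{ric}
Y'=-1-Y^2+2G\,(\e+\sigma Y).
\end{equation}

\begin{lemma}\label{l:ray}
Consider \eqref{ode} on a ray $p=\bar p+\ell e^{i\phi}$, $\ell\ge0$, with initial point $\bar p$ and $\pm\sin\phi\ge1/\sqrt2$. Assume that $|G|\le K/(1+\ell)$. Up to a constant factor there is exactly one solution that decays with its derivative. It decays exponentially, with $Y\to\pm i$. The line spanned by $(g,g')(\bar p)$ depends continuously on $\phi,\e,\sigma$, and on $G$ under almost everywhere convergence with $K$ fixed.
\end{lemma}

\begin{proof}
Take the upper sign and write $Y=i+y$. We solve
\begin{equation}\label{fix}
y(p)=\int_p^\infty e^{2i(p'-p)}\big(y^2-2G(\e+i\sigma+\sigma y)\big)\,dp' .
\end{equation}
On $\ell\ge L$, with $L=L(K)$ large, this is a contraction in a small ball of $L^\infty$, and the solution tends to zero. The Wronskian of \eqref{ode} is a multiple of $\exp(2\sigma\int G)$, which decays at most algebraically. So every independent solution grows exponentially. Continuity follows by dominated convergence in \eqref{fix} and from linear theory on $[0,L]$.
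\end{proof}

For $\Re\lambda\ge0$, $\lambda\ne0$, define
\[
\Gamma_\pm=\{p_0+\ell e^{i\phi_\pm}:\ell\ge0\},\qquad \phi_+=\max(\tfrac\pi4,\arg\lambda),\quad\phi_-=\min(-\tfrac\pi4,\arg\lambda).
\]
The cut lies between these rays and may coincide with one of them. On $\Gamma_\pm$ we take
\[
N=\e+p\,\beta_\pm(w)/a,\qquad w=v+\delta\zeta,\quad\zeta=p_0/p,
\]
which is the value, or the one-sided limit, of \eqref{N}. Let $\Lambda_\pm(\lambda)\subset\C^2$ be the line of Cauchy data at $p_0$ of the solutions that decay along $\Gamma_\pm$.

\begin{lemma}\label{l:match}
Let $\Re\lambda>0$, or let $\alpha>0$ and $\lambda\in i\R\setminus\{0\}$. Then $\lambda$ is an eigenvalue if and only if $\Lambda_+(\lambda)=\Lambda_-(\lambda)$.
\end{lemma}

\begin{proof}
Let $\Re\lambda>0$. The set $\Omega$ is simply connected. By Lemma \ref{l:pass}, each solution on $i\R$ extends to $\Omega$ and is $C^1$ up to the boundary, including $p_0$. Consider the closed region between $i\R$ and $\Gamma_+$ where $\Im p\ge L$. It is invariant under upward translations. For large $L$ we can solve \eqref{fix} there, integrating along vertical lines, among functions that are continuous and holomorphic inside. The resulting solution of \eqref{ode} decays along both edges. Hence a solution decays at $+i\infty$ if and only if it decays along $\Gamma_+$. The same holds for $-i\infty$ and $\Gamma_-$. This proves the claim for $\Re\lambda>0$.

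It also shows that $\Lambda_\pm$ are obtained from the Cauchy data at $i\Im p_0$ of the solutions decaying at $\pm i\infty$, by transport along the horizontal segment to $p_0$. Let $\alpha>0$ and let $\lambda$ approach a nonzero imaginary number. The segment shrinks to a point, and $G$ stays bounded on it by \eqref{pass}. So the transport matrix tends to the identity. All four lines converge by Lemma \ref{l:ray}, and the claim follows.
\end{proof}

We record some properties of the rays. On $\Gamma_\pm$ one has $\Re p\ge0$ and $|p|\simeq|p_0|+\ell$. The number $\zeta$ lies in the compact set
\[
\mathcal K=\{(1+ye^{i\omega})^{-1}:0\le y\le\infty,\ |\omega|\le3\pi/4\},
\]
and $\mathcal K\cap\R=[0,1]$. Suppose that $\nu$ ranges over a compact set and $v_0\le v<c$, with $v_0>1$. Then $w=v+\delta\zeta$ stays in a compact subset of $\C\setminus(-\infty,1]$. There $B$ is holomorphic, and $A(w)$ is $\sqrt{c-w}$ times a holomorphic function without zeros. Uniformly for $\zeta\in\mathcal K$, we thus have
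\begin{equation}\label{AB}
A(v)\simeq\delta^{1/2},\quad \tilde A:=\frac{A(w)}{A(v)}=\sqrt{1-\zeta}\,\big(1+O(\delta|\zeta|)\big),\quad B(w)-B(v)=O(\delta|\zeta|).
\end{equation}

\subsection{The origin}
For $\pm\Im p>0$, the symbol $N_0$ equals $N_0^\pm=\e+(\sigma\mp i\e)p$. The corresponding decaying solutions of \eqref{ode} are $g_0^\pm=(1\mp ip)e^{\pm ip}$. Both have $g(0)=1$, $g'(0)=0$ and $g''(0)=1$. Note also that
\begin{equation}\label{logder}
\beta_\pm(v)=a(\sigma\mp i\e),\qquad \beta_\pm'(v)/\beta_\pm(v)=a'/a\pm i\theta'.
\end{equation}

\begin{lemma}\label{l:zero}
The kernel of $\mathcal T(0)$ is spanned by $\varphi$. If $\theta'(v)\ne0$, then $H_0\varphi$ is not in the range of $\mathcal T(0)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:ray} the kernel has dimension at most one. The function $g_0$ that equals $g_0^\pm$ on the two half-axes satisfies $g_0+g_0''=2e^{-|\xi|}$, a multiple of $\hat\varphi$. If $H_0\varphi$ were in the range, some $g\in H^2(i\R)$ would solve
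\[
N_0(g+g'')-2(\e g+\sigma g')=J(g_0+g_0'').
\]
Differentiating the homogeneous equation shows that, on each half-axis, $g=-(\beta_\pm'/\beta_\pm)(g_0^\pm)'+k_\pm g_0^\pm$ with constants $k_\pm$. By \eqref{logder}, continuity of $g'$ at $0$ forces $\theta'=0$.
\end{proof}

\begin{lemma}\label{l:exp}
For small $|p_0|$, the line $\Lambda_\pm$ is spanned by a vector $(1,Y_\pm)$, and
\begin{equation}\label{exp}
\frac{Y_+-Y_-}{2i}=\delta\theta'(v)\,p_0-\frac{\delta^2A''(v)}{A(v)}\,p_0^2\log\frac1{|p_0|}+O(|p_0|^2).
\end{equation}
This holds uniformly for $\nu$ in a compact set, $v_0\le v<c$, $\alpha\ge0$, and $\e$ bounded away from zero.
\end{lemma}

\begin{proof}
Let $b_\pm(\zeta)=\beta_\pm(v+\delta\zeta)/a$. By \eqref{AB} and $\alpha\le a$, these functions are uniformly bounded on $\mathcal K$. They are also holomorphic and uniformly bounded in a fixed disc about $0$. On $\Gamma_+$, therefore,
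\begin{equation}\label{tay}
N-N_0^+=p_0b_+'(0)+\frac{p_0^2\,b_+''(0)}{2p}+O\Big(\frac{|p_0|^3}{|p|^2}\Big)=O(|p_0|).
\end{equation}
For small $p_0$ we have $|N_0^+|\simeq|1-ip|\simeq1+\ell$ on $\Gamma_+$.

Let $Y_0=(g_0^+)'/g_0^+=p/(1-ip)$, so that $\e+\sigma Y_0=N_0^+/(1-ip)$. By \eqref{ric}, the difference $y=Y-Y_0$ satisfies
\[
y'+2\Big(Y_0-\frac\sigma{N_0^+}\Big)y=-\frac{2G(N-N_0^+)}{1-ip}-y^2+2\sigma\Big(G-\frac1{N_0^+}\Big)y .
\]
Since $Y_0\to i$, the factor $U(p,p')=\exp\big(2\int_p^{p'}(Y_0-\sigma/N_0^+)\big)$ is $O(e^{-(\ell'-\ell)})$ for $\ell'\ge\ell$. A contraction gives a solution $y=O(|p_0|)$ on $\Gamma_+$, and
\[
y(p_0)=2\int_{\Gamma_+}\frac{U(p_0,p)\,(N-N_0^+)}{N_0^+\,(1-ip)}\,dp+O(|p_0|^2).
\]

We insert \eqref{tay}. Adding a constant to $N_0^+$ amounts to translating $p$. So the first term contributes exactly $p_0b_+'(0)Y_0'(p_0)/b_+(0)$, where $Y_0'(p_0)=1+O(|p_0|)$. For $|p|\le1$ the weight $U/(N_0^+(1-ip))$ equals $\e^{-1}+O(|p|)$, and it decays exponentially beyond. Hence
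\[
Y_+=p_0+p_0\frac{b_+'(0)}{b_+(0)}+\frac{b_+''(0)}{\e}\,p_0^2\log\frac1{|p_0|}+O(|p_0|^2).
\]
The same formula holds for $Y_-$ with $b_-$. Subtracting, and using \eqref{logder} and $a\e=A(v)$, we obtain \eqref{exp}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:inst}]
For $\lambda>0$ the problem is symmetric under complex conjugation, so $\Lambda_-=\overline{\Lambda_+}$. Let $(g,g')$ be a unit vector in $\Lambda_+$ and put $E(\lambda,v)=\Im(g'\bar g)$. This is a well-defined continuous function. By Lemma \ref{l:match}, its zeros are eigenvalues.

For $\lambda>0$, the image of $\Gamma_+$ in the $w$-plane is a fixed arc from $c$ to $v$. By Lemma \ref{l:pass} and $B_\alpha(c)>0$, the function $\beta_+$ has no zero on its closure. Thus $|G|\lesssim(p_0+\ell)^{-1}$ on $\Gamma_+$ for large $\lambda$. By Lemma \ref{l:ray}, $\Lambda_+$ tends to the span of $(1,i)$, and $E\to\frac12$ as $\lambda\to\infty$.

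For small $\lambda>0$, $E$ has the sign of \eqref{exp}. If $v<v_*$, this sign is negative, which proves (a). If $v=v_*$, then $\theta'=0$, and $A''(v_*)>0$ gives $E(\lambda_1,v_*)<0$ for some $\lambda_1>0$. By continuity, $E(\lambda_1,v)<0$ for $v$ near $v_*$, so there is an eigenvalue in $(\lambda_1,\infty)$. If also $v>v_*$, then $E>0$ for small $\lambda$, and there is a second one in $(0,\lambda_1)$.
\end{proof}

\section{Spectral stability}\label{s:stab}

In this section we exclude eigenvalues in the two regimes of Theorem \ref{t:stab}. Recall that eigenvalues are sought in $\Re\lambda\ge0$ if $\alpha>0$, and in $\Re\lambda>0$ if $\alpha=0$.

\begin{theorem}\label{t:high}
For every $\nu$ and $v_0\in(1,c)$ there is $\e_0>0$ with the following property. If $\alpha\ge0$, $v_0\le v<c$ and $\e\le\e_0$, then $\theta'(v)>0$ and there is no nonzero eigenvalue.
\end{theorem}

\begin{theorem}\label{t:low}
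There are $\nu_0,\sigma_1>0$ such that there is no nonzero eigenvalue if $0<\nu\le\nu_0$, $\alpha\ge0$, $v_*\le v<c$ and $\sigma\le\sigma_1$.
\end{theorem}

Corollary \ref{c:esh} follows from Theorems \ref{t:inst} and \ref{t:low}.

\subsection{High stress}
In this subsection, constants depend only on $\nu$ and $v_0$. We shall use that
\begin{equation}\label{mono}
-A'(w)\ge\frac{4\gamma}{w\sqrt{1-\gamma w^2}}\gtrsim\delta^{-1/2}\qquad\text{for }v\le w<c .
\end{equation}
The next lemma treats the limiting form of the matching condition.

\begin{lemma}\label{l:D}
For $0\le k\le c$ and $\Re z\ge0$, $z\neq0$, let
\[
D(z)=1-2z^2\int_1^\infty\frac{y\,\chi(y)}{(1+(k+y)z)^3}\,dy,\qquad \chi(y)=\frac{A(v+\delta/y)}{A(v)} .
\]
Then $|D(z)|\gtrsim|z|/(1+|z|)$.
\end{lemma}

\begin{proof}
The function $\chi$ increases from $0$ to $1$. Since $|1+(k+y)z|\ge y|z|$, we have $|D-1|\le2/|z|$. This settles the case $|z|\ge4$.

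For $|z|\le4$ we integrate by parts, using
\[
\frac{d}{dy}\,\frac{y^2}{(1+(k+y)z)^2}=\frac{2y(1+kz)}{(1+(k+y)z)^3}.
\]
The result is
\[
D(z)=\frac z{1+kz}\Big[k+\int_1^\infty\frac{z}{(1+(k+y)z)^2}\,y^2\chi'(y)\,dy\Big].
\]
By \eqref{mono} and \eqref{AB}, $y^2\chi'(y)\gtrsim1$. For $j>0$,
\[
\Re\frac z{(1+jz)^2}=\frac{(1+j^2|z|^2)\Re z+2j|z|^2}{|1+jz|^4}\ge\frac{2j|z|^2}{(1+j|z|)^4}.
\]
So the real part of the bracket is at least a fixed multiple of $\int_{4(1+c)}^\infty y(1+y)^{-4}\,dy>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:high}]
We have $a^2\theta'/A=B_\alpha'-(\sigma/\e)A'$. Since $B_\alpha'\ge B'$ is bounded below, \eqref{mono} gives $\theta'>0$ for small $\e$.

\emph{Step 1: the equation on the rays.} Let $\lambda\ne0$ and define
\[
k=\frac{\alpha\delta}{B_\alpha(v)}\in[0,c],\qquad q=p+kp_0,\qquad R=\e+|p_0|,\qquad m=\frac{|p_0|}R .
\]
On $\Gamma_\pm$ we have $\Re q\ge0$, $|q|\simeq|p_0|+\ell$ and $|\e+q|\simeq R+\ell$. Since $\alpha\lambda/a=\sigma kp_0$,
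\[
N=\e+(\sigma\mp i\e)q+\e n_\pm,\qquad n_\pm=p\,\frac{B(w)-B(v)}{A(v)}\pm i(q-p\tilde A).
\]
By \eqref{AB}, $|n_\pm|\lesssim|p_0|$. Hence $N=\e+q+O(\e|q|)$ and $|N|\simeq R+\ell$.

On $\Gamma_\pm$ we look for the decaying solution in the form
\[
\frac g{g'}=\frac1q\mp i+\frac{f_\pm}{\mu(q)},\qquad \mu(q)=\frac{q^2}{(\e+q)^2}.
\]
We treat $\Gamma_+$; the other ray is handled by changing $i$ to $-i$. The quotient $X=g/g'$ solves $X'=1+X^2-2GX(\e X+\sigma)$. For $\Delta=X-1/q+i$ this reads
\[
\Delta'=-2i\Delta+\Delta^2+\frac{2\e(1-iq+q\Delta)(n_+-q\Delta)}{q^2N}.
\]
Since $\mu'/\mu=2\e/(q(\e+q))$, the function $f=f_+=\mu\Delta$ must satisfy
\begin{equation}\label{feq}
f'+2if=\frac{2\e n_+}{(\e+q)^3}+\mathcal R_0+\mathcal R_1f+\mathcal R_2f^2,
\end{equation}
where
\begin{align*}
\mathcal R_0&=\frac{2\e n_+}{(\e+q)^2}\Big(\frac{1-iq}N-\frac1{\e+q}\Big),&|\mathcal R_0|&\lesssim\frac{\e|p_0|}{(R+\ell)^2},\\
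\mathcal R_1&=\frac{2\e}q\Big(\frac1{\e+q}-\frac{1-iq-n_+}N\Big),&|\mathcal R_1|&\lesssim\frac\e{R+\ell},\\
\mathcal R_2&=\frac1\mu\Big(1-\frac{2\e}N\Big),&|\mathcal R_2|&\lesssim\frac{(R+\ell)^2}{(|p_0|+\ell)^2}.
\end{align*}

\emph{Step 2: solution of \eqref{feq}.} Integrate \eqref{feq} from infinity against $e^{2i(p'-p)}$, whose modulus is at most $e^{-(\ell'-\ell)}$. We use the norm $\sup|f|/\omega$, with the decreasing weight $\omega(\ell)=\e|p_0|(R+\ell)^{-2}$. The two source terms contribute $O(1)$ in this norm. The linear term has norm
\[
\lesssim\e\int_0^\infty\frac{e^{-\ell}}{\e+\ell}\,d\ell\lesssim\e\log\frac1\e .
\]
The bilinear term has norm $\lesssim\int_0^\infty|\mathcal R_2|\,\omega\,d\ell\lesssim\e$. For small $\e$, the contraction principle gives a solution with $|f|\lesssim\omega$. Then $X\to-i$, so this solution describes $\Lambda_+$.

We evaluate it at $p_0$. Since $\omega(0)\le m$, the linear and quadratic terms contribute $O(m\e\log(1/\e))$. The term $\mathcal R_0$ contributes $O(m\e)$. Replacing $e^{2i(p'-p_0)}$ by $1$ in the main term costs $\lesssim\int_0^\infty\ell\,\e|p_0|(R+\ell)^{-3}d\ell\lesssim m\e$. Therefore
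\[
f_\pm(p_0)=-2\e\int_{\Gamma_\pm}\frac{n_\pm}{(\e+q)^3}\,dp+O\big(m\e\log\tfrac1\e\big).
\]

\emph{Step 3: matching.} By Cauchy's theorem, both integrals can be moved to the cut $p_0[1,\infty)$. There $n_+-n_-=2i(q-p\tilde A)$. Let $q_0=(1+k)p_0$, and let $X_\pm$ be the values of $g/g'$ at $p_0$. Since $\mu'=2\e q/(\e+q)^3$,
\[
\frac i2\,\mu(q_0)(X_+-X_-)=1-2\e\int_{p_0[1,\infty)}\frac{p\tilde A}{(\e+q)^3}\,dp+O\big(m\e\log\tfrac1\e\big).
\]
The substitution $p=p_0y$ shows that the main term is $D(p_0/\e)$. By Lemma \ref{l:D} its modulus is $\gtrsim m$. For small $\e$ we conclude that $X_+\ne X_-$, and Lemma \ref{l:match} finishes the proof.
\end{proof}

\subsection{Low stress}
For $\Re z\ge0$ and $\xi\in\R$, let $S=\sqrt{\xi^2-iz\xi}$. The root is principal when $\Re z>0$ and is defined by continuity when $\Re z=0$.

\begin{lemma}\label{l:model}
If $z\ne0$, the equation $-g_{\xi\xi}+g=2g/(1+S)$ has no nonzero solution in $H^2(\R)$.
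\end{lemma}

\begin{proof}
For $z=0$ the equation has the positive solution $(1+|\xi|)e^{-|\xi|}$. Hence
\[
Q[g]:=\int\Big(|g_\xi|^2+|g|^2-\frac{2|g|^2}{1+|\xi|}\Big)d\xi\ge0
\]
for all $g\in H^1$. Multiplying the equation by $\bar g/z$ and integrating, we get
\[
\frac{Q[g]}z+2\int\frac{-i\xi}{(S+|\xi|)(1+S)}\,\frac{|g|^2}{1+|\xi|}\,d\xi=0 .
\]
For $\xi>0$ we have $\arg S\in[-\frac\pi2,0]$, and for $\xi<0$ we have $\arg S\in[0,\frac\pi2]$. So the first fraction under the integral has nonnegative real part, and positive real part wherever $S\notin\R$. Also $\Re(Q[g]/z)\ge0$. Since $S\notin\R$ on some interval, $g$ vanishes there, and hence everywhere.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:low}]
Suppose that there is a sequence of parameters with $\nu\to0^+$, $\sigma\to0$ and $\theta'(v)\ge0$, each with an eigenvalue $\lambda\neq0$. We omit the index. Since $B(v)\le4\tan\theta\to0$, we have $v\to\sqrt2$. Also $c\to\sqrt2$, so $\delta\to0$, and $\alpha\le\sigma a\to0$. Passing to a subsequence, we may assume that $\phi_\pm$ converge and that $p_0\to z$, where $\Re z\ge0$ or $z=\infty$.

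Suppose that $z=0$. We have $-\delta^2A''/A\to\frac14$, $\delta\theta'\ge0$ and $\Re p_0\ge0$. So the sum of the two explicit terms in \eqref{exp} eventually has modulus at least $\frac15|p_0|^2\log(1/|p_0|)$. Thus $Y_+\ne Y_-$, a contradiction.

For the other cases, note that $B_\alpha(w)=B_\alpha(c)+O(\delta|1-\zeta|)$ and $a\simeq\delta^{1/2}$. Together with \eqref{AB}, this gives, uniformly on $\Gamma_\pm$,
\[
N=\e+bp+(1+o(1))S_\pm,\qquad S_\pm=\mp i\sqrt p\,\sqrt{p-p_0},\qquad 0\le b=\frac{B_\alpha(c)}a\to0 .
\]
On $\Gamma_+$ we have $\arg S_+=\frac12(\arg p+\phi_+-\pi)\in[-\frac{5\pi}8,0]$ and $\arg p-\arg S_+\in[\frac\pi8,\frac\pi2]$. So $1$, $p$ and $S_+$ lie in a sector of opening $5\pi/8$. The ray $\Gamma_-$ is symmetric. It follows that
\[
|N|\gtrsim1+(|p|\ell)^{1/2}\gtrsim1+\ell,
\]
and Lemma \ref{l:ray} lets us pass to the limit in the identity $\Lambda_+=\Lambda_-$.

If $z=\infty$, then $G\to0$ for $\ell>0$. The lines $\Lambda_\pm$ tend to the spans of $(1,\pm i)$, which are distinct.

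If $0<|z|<\infty$, the two lines coincide for equation \eqref{ode} with $\e=1$, $\sigma=0$ and $G=(1+S)^{-1}$, where $S=\sqrt p\sqrt{z-p}$ continues the function of Lemma \ref{l:model}. The proof of Lemma \ref{l:match} applies to this coefficient. Indeed, for $\Re z>0$ we have $|\arg S|<\pi$ in the closed slit half-plane, so $1+S\ne0$. As $\Re z\to0$, the coefficient remains $O((1+|p|)^{-1})$ on the imaginary axis and on the rays, and bounded on the horizontal segment. We obtain a nonzero solution in $H^2$, contrary to Lemma \ref{l:model}.
\end{proof}

\section{Nonlinear stability}\label{s:nl}

It remains to pass from the spectral information to the nonlinear equation.

\begin{theorem}\label{t:nl}
Let $\alpha>0$ and $\theta'(v)>0$. If zero is the only eigenvalue in $\Re\lambda\ge0$, then $\eta_v$ is asymptotically stable.
\end{theorem}

We assume these hypotheses throughout the section. By Corollary \ref{c:comp} and Lemma \ref{l:zero}, the kernel of $\mathcal T(0)^*$ is spanned by a real function $\kappa$. Put $\psi=G_0^*\kappa\in H^1$. Then
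\begin{equation}\label{kappa}
\kappa=-W\psi\in H^1\cap L^1,\qquad b:=\ip\kappa{H_0\varphi}\ne0 .
\end{equation}

\subsection{The linear estimate}

\begin{lemma}\label{l:lin}
Let $f,g\in\cY$, and let $u=r-h(t)\varphi$, with $r(\cdot,t)\perp\varphi$, solve $(I+GW)u=Gf+Hg$. Then
\[
\|r\|_{H^1(\R^2)}+\|h'\|_{L^2}\lesssim\|f\|_{\cY}+\|g\|_{\cY}.
\]
The same bound holds, uniformly in $T$, with the equation and all norms restricted to $t<T$.
\end{lemma}

\begin{proof}
We claim that if $\Re\lambda>0$, $r\perp\varphi$, $h\in\C$ and $\mathcal T(\lambda)(r-h\varphi)=\mathcal F$, then
\begin{equation}\label{res}
\|r\|_{H^1}+|\lambda|\,\|r\|+|\lambda h|\lesssim\|\mathcal F\|_{H^1}+|\lambda|\,\|\mathcal F\| .
\end{equation}
By Corollary \ref{c:comp} and the Fredholm alternative, $\mathcal T(\lambda)^{-1}$ is uniformly bounded outside any neighborhood of $0$. For $|\lambda|\ge1$, \eqref{res} then follows from $u=\mathcal F-GWu$ and Theorem \ref{t:symb}(a).

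For $|\lambda|\le1$, \eqref{GH} turns the equation into
\begin{equation}\label{bord}
\mathcal T(\lambda)r-\lambda h\,H\varphi=\mathcal F .
\end{equation}
We first show that $\|r\|+|\lambda h|\lesssim\|\mathcal F\|$. Otherwise there is a sequence with $\lambda\to0$, $\|r\|+|\lambda h|=1$ and $\mathcal F\to0$. By Theorem \ref{t:symb}(c), $\ip\kappa{H\varphi}\to b$. Pairing \eqref{bord} with $\kappa$ gives $\lambda h\to0$. Since $H\varphi$ is bounded in $H^1$, we get $\mathcal T(0)r\to0$. But $\mathcal T(0)$ is bounded below on $\varphi^\perp$, so $r\to0$, a contradiction. The bound on $\partial_xr$ now follows from \eqref{bord} and $|\xi G|\lesssim1$. This proves \eqref{res}.

The Paley--Wiener theorem, \eqref{res} and \eqref{smooth} produce a solution that vanishes for $t<0$ and obeys the stated bound. Solutions on $t<T$ are unique, since $G$ has norm $O(1/\mu)$ for the weight $e^{-\mu t}$. Cutting off $f$ and $g$ at time $T$ gives the last assertion.
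\end{proof}

\subsection{Proof of Theorem \ref{t:nl}}
Let $u$ solve \eqref{pert}. Then $u\in C([0,\infty);L^2)$ and $u(0)=0$. Set $\Phi=\eta_v(\cdot-h)-\eta_v$. As long as $\|u(t)\|$ is small, the implicit function theorem gives a unique small $h(t)$ such that $r=u-\Phi$ is orthogonal to $\varphi$. Moreover $h\in H^1_{\rm loc}$ and $h(0)=0$. On such an interval $[0,T]$ define
\[
\mathcal E=\|r\|_{H^1(\R\times(0,T))}+\|h'\|_{L^2(0,T)},\qquad \mathcal S=\sup_{[0,T]}|h| .
\]
Both are continuous in $T$ and vanish at $T=0$. We assume $\mathcal E,\mathcal S,\|\tau\|_*\le1$. In Steps 1 and 2, all norms are taken over $0<t<T$.

\emph{Step 1: the estimate of $\mathcal E$.} Subtracting \eqref{weert} from its translate gives $F(\Phi)=-N_0\Phi$. Hence
\[
\Phi+GF(\Phi)=H\partial_t\Phi=-H(h'\varphi_h).
\]
Also $F(\Phi+r)=F(\Phi)+W_hr+Q$ with $|Q|\le r^2/2$. So \eqref{pert} becomes
\begin{equation}\label{mod}
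r+Gf=H(h'\varphi_h),\qquad f=W_hr+Q-\tau .
\end{equation}
By \eqref{GH}, this is equivalent to
\[
(I+GW)(r-h\varphi)=G\big(\tau-Q-(W_h-W)r\big)+H\big(h'(\varphi_h-\varphi)\big).
\]

Since $r(\cdot,0)=0$, the one-dimensional Sobolev inequality gives $\|r\|_{L^2_xL^\infty_t}+\|r\|_{L^\infty_xL^2_t}\lesssim\mathcal E$. Thus $\|Q\|_*\lesssim\mathcal E^2$. Furthermore $|W_h-W|+|\varphi_h-\varphi|\lesssim\mathcal S/(1+x^2)$. Lemma \ref{l:lin} yields
\begin{equation}\label{E}
\mathcal E\lesssim\|\tau\|_*+\mathcal S\mathcal E+\mathcal E^2 .
\end{equation}

\emph{Step 2: the momentum balance.} Since $|W_h|\lesssim(1+|x|)^{-1}$, we have $\|f\|_{\cY}\lesssim\mathcal E+\|\tau\|_*$. Also $\|h'\varphi_h\|_{\cY}\lesssim\mathcal E$. Let $Z=H_1(h'\varphi_h)$. By \eqref{GH} and the definition of $H_1$,
\[
Gf=G_0f-G_0\partial_tHf,\qquad H(h'\varphi_h)=h'H_0\varphi_h+\partial_tZ .
\]
Pair \eqref{mod} with $\kappa_h$. By \eqref{kappa}, $\ip{\kappa_h}r+\ip{\psi_h}{W_hr}=0$. We are left with
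\[
\ip{\psi_h}{Q-\tau}-\ip{\psi_h}{\partial_tHf}=bh'+\ip{\kappa_h}{\partial_tZ}.
\]
Integration by parts gives
\begin{equation}\label{mom}
\begin{aligned}
b\,h(T)={}&\int_0^T\Big(\ip{\psi_h}{Q-\tau}-h'\ip{\psi_h'}{Hf}+h'\ip{\kappa_h}{\partial_xZ}\Big)dt\\
&-\ip{\psi_h}{Hf}\big|_{t=T}-\ip{\kappa_h}{Z}\big|_{t=T}.
\end{aligned}
\end{equation}
We estimate the right side using \eqref{smooth}, the trace inequality, $\psi\in H^1\subset L^\infty$ and $\kappa\in L^1\cap L^2$. Since $b\ne0$, and $T$ may be replaced by any earlier time,
\begin{equation}\label{S}
\mathcal S\lesssim\|\tau\|_*+\mathcal E .
\end{equation}

\emph{Step 3: conclusion.} For small $\|\tau\|_*$, estimates \eqref{E} and \eqref{S} and continuity in $T$ give $\mathcal E+\mathcal S\lesssim\|\tau\|_*$. Then $\|u(t)\|\lesssim\|\tau\|_*$. So the decomposition persists for all times, and the bound of Definition \ref{d:stab} holds.

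The integral in \eqref{mom} now converges absolutely as $T\to\infty$. The first boundary term tends to zero because $Hf\in H^1(\R^2)$. The second tends to zero by Corollary \ref{c:comp} and dominated convergence, since $\sup_{|h|\le1}|\kappa_h|\in L^1$. Hence $h(t)$ has a limit $h_\infty$. Finally,
\[
\|r(\cdot,t)\|_{H^{1/2}}\lesssim\|r\|_{H^1(\R\times(t,\infty))}\to0,
\]
and $\eta_v(\cdot-h(t))-\eta_v(\cdot-h_\infty)\to0$ in $H^1$. \qed

\subsection{Proof of Theorem \ref{t:stab}}
For part (a), take $\sigma_0=(1-\e_0^2)^{1/2}$ and combine Theorems \ref{t:high} and \ref{t:nl}. For part (b), Proposition \ref{p:fold} gives $\theta'(v)>0$, and Theorems \ref{t:low} and \ref{t:nl} apply. \qed

\end{document}
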